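\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\U}{\mathord{\uparrow}}
\newcommand{\D}{\mathord{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bm}{\mathbf{m}}

\title[Spectral decomposition on dual canonical bases]
{Spectral decomposition of a coideal subalgebra in $U_q(\mathfrak{sl}_2)$ on dual canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We diagonalize the generator of a coideal subalgebra in $U_q(\mathfrak{sl}_2)$
on the dual canonical basis of any tensor product of finite-dimensional irreducible representations.
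Shigechi's product formula for the largest eigenvalue is extended to a full basis of eigenvectors,
and every entry of every spectral projection is computed.
Up to a sign, each component of these eigenvectors enumerates signed partial involutions of a given shape.
As an application, we prove Shigechi's conjecture on symmetric arrangements of bishops, together with a $q$-analogue.
We also show that the corresponding sums for the three-dimensional representation
satisfy no linear recurrence with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Lusztig constructed canonical bases in tensor products of representations of a quantum group in~\cite{Lus92}.
For $U_q(\mathfrak{sl}_2)$, Frenkel and Khovanov described the dual bases by diagrams of arcs~\cite{FK97}.
A quantum symmetric pair consists of a quantum group and a coideal subalgebra~\cite{Let99},
and Bao and Wang developed canonical bases for such pairs~\cite{BW18}.
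In the smallest case, the coideal subalgebra is generated by one element
$Y_M=F+q^{-1}KE+[M]K$, which depends on an integer $M$.

In~\cite{Shi2}, Shigechi found diagrams for the dual canonical basis of
$V_{m_1}\otimes\cdots\otimes V_{m_L}$ when $M=1$.
He determined the eigenvalues of $Y_1$ and gave a product formula for the eigenvector $\Psi$
of the largest one~\cite[Theorem 6.21]{Shi2}.
The other eigenvectors were described only by a recursion.
For $m_1=\cdots=m_L=1$, he conjectured that the sum of the components of $\Psi$ at $q=1$
counts symmetric arrangements of bishops~\cite[Conjecture 6.31]{Shi2},
and he asked what a single component counts.
In~\cite{Shi3}, he extended the product formula to $M\ge1$, again for an eigenvalue of multiplicity one,
and conjectured further sum rules.
More recently, Stroppel and Wojciechowski diagonalized $Y_0$ by pure tensors and gave recursions for
the Jones--Wenzl projectors of types B and D~\cite{SW24}.
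We know of no earlier closed formula for the spectral projections in the dual canonical basis,
and of no earlier proof of the conjecture.

In this paper, we solve the whole eigenvalue problem, for all $M\ge0$ and all $m_1,\ldots,m_L$.
We give a basis of eigenvectors whose components are products of quantum numbers (Theorem~\ref{thm-eigen}).
The eigenvector $\Psi$ is one member of this basis.
We deduce this from a formula for all entries of all spectral projections (Theorem~\ref{thm-proj}),
which also inverts the matrix of eigenvectors.
It is a product of hook lengths times a sum over lattice paths.
An example shows that the sum does not factorize in general (Proposition~\ref{prop-47}).
We then interpret each component as a generating function of signed partial involutions (Theorem~\ref{thm-comb})
and obtain a sum rule for generic $q$ (Theorem~\ref{thm-qsum}).
The conjecture is a special case (Corollary~\ref{cor-bishop}).
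Finally, the recurrence in the conjecture has no analogue for $V_2^{\otimes L}$,
because the growth constant of the sums is $2/(e-2)$ (Theorem~\ref{thm-two}).
We do not decide the same question for $V_m^{\otimes L}$ with $m\ge3$.

Several ingredients come from earlier work.
The polynomials $g_A$ below are, up to scalars, the $\imath$-divided powers of Berman and Wang~\cite{BeW1,BeW2}.
The product $H(b)$ is the hook formula for Dyck tilings conjectured by Kenyon and Wilson and proved by Kim~\cite{Kim12},
and the identity we need for it is equivalent to~\cite[Lemma A.1]{Shi2}.
Our encoding of involutions is a form of the Hermite histories used for Dyck and ballot tilings in~\cite{Kim12,JVK16,Shi17}.
Everything we need about these objects is proved below.

Section~\ref{sec-diag} recalls the diagrams and the action of $Y_M$.
Section~\ref{sec-eigen} treats the eigenvectors and the spectral projections.
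Section~\ref{sec-sum} contains the sum rules.
Three identities for quantum numbers are proved in Appendix~\ref{sec-app}.

\section{Coideal subalgebra and dual canonical bases}
\label{sec-diag}

\subsection{The generator $Y$}
We work over $\mathbb{C}(q)$ and write
\[
[n]:=\frac{q^n-q^{-n}}{q-q^{-1}},\qquad [n]!:=[1]\cdots[n],\qquad \{n\}:=q^n+q^{-n}.
\]
For $a\equiv b \pmod 2$ we have
\begin{equation}\label{eq-diff}
[a]-[b]=[(a-b)/2]\,\{(a+b)/2\}.
\end{equation}
The symbol $\theta(P)$ is $1$ if $P$ holds and $0$ if it does not.

The representation $V=V_1$ of $U_q(\mathfrak{sl}_2)$ has a basis $\U,\D$ with
$E\D=\U$, $F\U=\D$, $E\U=F\D=0$, $K\U=q\U$ and $K\D=q^{-1}\D$.
As in~\cite{Shi2}, we use
\[
\Delta(E)=E\otimes K^{-1}+1\otimes E,\quad \Delta(F)=F\otimes1+K\otimes F,\quad \Delta(K)=K\otimes K.
\]
The element $Y_M:=F+q^{-1}KE+[M]K$ satisfies $\Delta(Y_M)=Y_0\otimes1+K\otimes Y_M$. Hence
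\begin{equation}\label{eq-shift}
Y_M(u\otimes u')=(Y_ju)\otimes u'\qquad\text{if } Y_Mu'=[j]u'.
\end{equation}
For $\nu\in\mathbb{Z}$, put $e^{\pm}_\nu:=\D\pm q^{\pm\nu}\U$. Then
\begin{equation}\label{eq-e}
Y_\nu e^{\pm}_\nu=[\nu\pm1]e^{\pm}_\nu,\qquad \U=(e^+_\nu-e^-_\nu)/\{\nu\}.
\end{equation}
It follows that $Y_j$ is diagonalizable on $V^{\otimes n}$, and that the eigenspace of $[j+n]$ is spanned by
\[
\Omega^j_n:=e^+_{j+n-1}\otimes\cdots\otimes e^+_{j+1}\otimes e^+_j
\]
(compare~\cite[Section 2]{SW24}).
We write $Y$ when the parameter is clear, and $P_\mu$ for the spectral projection of $Y$ for the value $[\mu]$.
It is a polynomial in $Y$.
Changing the sign of $\D$ conjugates $Y_M$ to $-Y_{-M}$, so we assume $M\ge0$.

\subsection{Diagrams}
We identify a word $w$ in the letters $\U,\D$ with a standard basis vector of $V^{\otimes|w|}$.
Its diagram with parameter $M$ is drawn in three steps.
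\begin{enumerate}[(A)]
\item Match letters as brackets, with $\D$ opening and $\U$ closing. Join each matched pair by a \emph{solid arc}.
\item Read the unmatched letters $\D$ from the right. The first $M$ of them, or all if there are fewer,
are \emph{pins} with labels $M,M-1,\ldots$.
\item Join the remaining letters $\D$ in consecutive pairs, from the right, by \emph{dashed arcs}.
\end{enumerate}
The letters left over are \emph{free}.
Let $n(w)$ be their number, and let $j(w)$ be $M$ minus the number of pins.
A free $\D$ can only be the last free letter, and it forces $j(w)=0$.
A word is \emph{closed} if it has no free letter, and \emph{ballot} if each $\D$ lies on a solid arc.
We often use two consequences of the rules.
\begin{enumerate}[(D1)]
\item The prefix to the left of a free letter is ballot.
\item If $b$ is ballot, the diagram of $bw$ is that of $b$ followed by that of $w$.
\end{enumerate}

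To a solid arc, a dashed arc and a pin with label $p$ we attach the vectors
\[
\D\U-q^{-1}\U\D,\qquad \D\D-q^{-1}\U\U,\qquad e^-_p,
\]
respectively, and a free letter stands for itself.
Let $D_w=D^M_w$ be the tensor product of these vectors, placed in their positions.
The $D_w$ with $|w|=N$ are unitriangular in the lexicographic order, so they form a basis of $V^{\otimes N}$.
We write $u_w$ for the coefficient of $D_w$ in a vector $u$.

Let $\bm=(m_1,\ldots,m_L)$ have sum $N$, and let
$\pi:V^{\otimes N}\to V_{\bm}:=V_{m_1}\otimes\cdots\otimes V_{m_L}$
be the tensor product of the projections $V^{\otimes m_i}\to V_{m_i}$ of~\cite{FK97,Shi2}.
It is a surjective homomorphism, and it kills a solid arc on two adjacent positions of the same block.
Call $w$ \emph{admissible} if none of its blocks of lengths $m_1,\ldots,m_L$ contains the factor $\D\U$.
Then $\pi D_w=0$ unless $w$ is admissible.
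By counting dimensions, the $\pi D_w$ with $w$ admissible form a basis of $V_\bm$.

For $M=1$ this is the dual canonical basis~\cite[Theorem 4.7]{Shi2}, and the pin is the arrow with a star.
For $M\ge1$ the $D_w$ form the Kazhdan--Lusztig basis of type BI~\cite{Shi1,Shi3}.
For $M=0$ the diagrams are those of type D~\cite{LS13}.
Our proofs use only the definition above.
A formula in $V^{\otimes N}$ passes to $V_\bm$ by deleting the non-admissible words.

\subsection{Action of $Y$}
Let $n=n(w)$.
We denote by $w^{(i)}$ the word obtained by reversing the $i$-th free letter of $w$, counted from the left.
For $i<n$, this joins the $i$-th and the $(i+1)$-th free letters by an arc.
For $i=n$, it creates a pin if $j(w)>0$, and the letter stays free if $j(w)=0$.
The rest of the diagram does not change.
More generally, for a word $x=x_1\cdots x_n$, let $w\cdot x$ be obtained from $w$ by reversing the
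$i$-th free letter for every $i$ with $x_i=\D$.

\begin{lemma}\label{lem-insert}
Let $n=n(w)$ and $j=j(w)$. There is a linear map $\iota_w:V^{\otimes n}\to V^{\otimes|w|}$ such that
\[
Y_M\iota_w=\iota_wY_j,\qquad \iota_w(D^j_x)=D^M_{w\cdot x}.
\]
Moreover $n(w\cdot x)=n(x)$ and $j(w\cdot x)=j(x)$, where $x$ is drawn with parameter $j$.
\end{lemma}
\begin{proof}
Suppose first that all free letters of $w$ are $\U$.
Let $\iota_w(u)$ have $u$ in the free positions and the vectors of the arcs and pins of $w$ elsewhere.
By (A)--(C), the diagram of $w\cdot x$ is the diagram of $x$ inserted in that of $w$.
This proves all claims except the intertwining property.
A solid arc spans a trivial representation of $U_q(\mathfrak{sl}_2)$,
so we may remove the solid arcs, innermost first.
Then $\iota_w(u)=u\otimes u'$, where $u'$ consists of dashed arcs followed by pins.
Since $Y_0$ kills a dashed arc, \eqref{eq-shift} and \eqref{eq-e} give $Y_Mu'=[j]u'$.
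Now apply \eqref{eq-shift} again.

If $w$ has a free $\D$, then $j=0$.
Put $\iota_w:=\iota_{w^{(n)}}\tau$, where $\tau$ exchanges $\U$ and $\D$ in the last tensor factor.
As $\tau=1\otimes Y_0$, it commutes with $Y_0$.
The last letter of $x$ is either free or the right end of an arc,
and $\tau$ exchanges the vectors of solid and dashed arcs.
So $\tau D^0_x=D^0_{x'}$, where $x'$ is $x$ with its last letter reversed.
Since $w^{(n)}\cdot x'=w\cdot x$, the claims follow.
\end{proof}

The second formula of the next lemma is~\cite[Theorem 6.9]{Shi2} when $M=1$.

\begin{lemma}\label{lem-action}
Let $n=n(w)$ and $j=j(w)$. Then $\U\otimes D_w=D_{\U w}$, and
\begin{align}
\D\otimes D_w&=\sum_{i=1}^{n+1}q^{1-i}D_{(\U w)^{(i)}}+\theta(j>0)\,q^{-n-j}D_{\U w},\label{eq-down}\\
YD_w&=\sum_{i=1}^{n}[i]D_{w^{(i)}}+\theta(j>0)\,[n+j]D_w.\label{eq-Y}
\end{align}
\end{lemma}
\begin{proof}
The first claim is (D2).
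We have $\iota_{\U w}=1\otimes\iota_w$, so by Lemma~\ref{lem-insert} we may assume $w=\U^n$ and $M=j$.
To get \eqref{eq-down}, move $\D$ to the right by $\D\U=D_{\D\U}+q^{-1}\U\D$,
and use $\D=e^-_j+q^{-j}\U$ at the end if $j>0$.
Then \eqref{eq-Y} follows by induction on $n$ from
$Y(\U\otimes u)=q\,\U\otimes Yu+\D\otimes u$ and $q[i-1]+q^{1-i}=[i]$.
\end{proof}

\section{Eigensystem of $Y$}
\label{sec-eigen}

\subsection{Eigenvectors of $Y$}
Let $x$ be a word, drawn with parameter $j$.
Its \emph{closure} is the closed word $\hat x:=\D^{n(x)}x$.
Let $\cA(x)$ be the set of arcs of $\hat x$, solid or dashed,
and let $\cA^+(x)$ be the set of \emph{outer} arcs, those enclosed by no other.
The \emph{size} $m_A$ of an arc $A$ is one plus the number of arcs inside it.
For an outer arc $A$, let $h_A$ be the number of arcs to its right and $p_A$ the number of pins to its right.
Put $j_A:=j-p_A$. A dashed arc has $j_A=0$. We define
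\begin{equation}\label{eq-psi}
\psi_j(x):=\prod_{A\in\cA(x)}\frac1{[m_A]}
\prod_{A\in\cA^+(x)}\Big(\gamma_A\prod_{s=1}^{m_A-1}[h_A+p_A+s]\{h_A+j+s\}\Big),
\end{equation}
where
\[
\gamma_A:=\begin{cases}
[h_A+p_A+m_A]\{h_A+j\}, & A\text{ solid},\ j_A>0,\\
[2h_A+2j+m_A], & A\text{ solid},\ j_A=0,\\
[m_A], & A\text{ dashed}.
\end{cases}
\]

Now let $w$ be drawn with parameter $M$, and put $n=n(w)$ and $j=j(w)$.
Let $\varepsilon=-1$ if $w$ has a free $\D$, and $\varepsilon=1$ otherwise.
Writing $d(x)$ for the number of letters $\D$ in $x$, we define
\[
\lambda(w):=\varepsilon(n+j),\qquad
\Psi^w:=\sum_{|x|=n}\varepsilon^{d(x)}\psi_j(x)\,D_{w\cdot x}.
\]

\begin{theorem}\label{thm-eigen}
\leavevmode
\begin{enumerate}
\item The vector $\Psi^w$ is a non-zero multiple of $P_{\lambda(w)}D_w$.
In particular, $Y\Psi^w=[\lambda(w)]\Psi^w$.
\item The vectors $\pi\Psi^w$ with $w$ admissible form a basis of $V_\bm$.
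\end{enumerate}
\end{theorem}

The proof is given after that of Theorem~\ref{thm-proj}.
For $M=1$ and $w=\U^N$, the vector $\pi\Psi^w$ is the eigenvector $\Psi$ of~\cite{Shi2}.
The normalizations agree, because $\psi_j(\D^N)=1$.

\begin{example}
Let $M=1$ and $w=\U\D\D$. Then $n=2$, $j=0$, $\lambda(w)=-2$, and
\[
\Psi^w=[2]D_{\U\D\D}-[2]D_{\U\U\D}-D_{\D\D\D}+D_{\D\U\D}.
\]
For the word $x=\U\U\,\D\D\U\U\,\U\,\D\U\,\D\D\,\D\D\U\D\,\D\,\D\D\U\U$ of~\cite[Example 6.20]{Shi2},
the outer arcs of $\hat x$ have sizes $5,1,1,2,2$, and
\[
\psi_1(x)=\frac{[4][13][19]}{[2]^2[5]}\,\{1\}\{2\}\{4\}\prod_{i=8}^{11}[i]\{i\}.
\]
This agrees with the value given by~\cite[Theorem 6.21]{Shi2}.
\end{example}

\subsection{Spectral projections}
For $A\in\cA^+(x)$, put $t_A:=2h_A+p_A+m_A$.
This is the number of letters to the right of the midpoint of $A$.
We have $t_A\le|x|$, since the only outer arc which can leave $x$ has size at least $n(x)$.
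Define the polynomial
\[
g_A(z):=\prod_{s=1}^{m_A-1}\big(z-[j_A-m_A+2s]\big)\cdot
\begin{cases}
z-[j_A-m_A], & A\text{ solid},\ j_A>0,\\
z, & A\text{ solid},\ j_A=0,\\
[m_A], & A\text{ dashed}.
\end{cases}
\]
A \emph{path} of length $n$ is a sequence of integers $\nu=(\nu_0,\ldots,\nu_n)$ with steps $\pm1$.
Its weight is $\omega(\nu):=\prod_{t=1}^{n}(\nu_t-\nu_{t-1})/\{\nu_{t-1}\}$.
We define
\begin{equation}\label{eq-Phi}
\Phi_j(x;\mu):=\prod_{A\in\cA(x)}\frac1{[m_A]}\ \sum_{\nu}\omega(\nu)\prod_{A\in\cA^+(x)}g_A([\nu_{t_A}]),
\end{equation}
where $\nu$ runs over the paths of length $|x|$ from $j$ to $\mu$.

\begin{theorem}\label{thm-proj}
Let $w$ be a word with $n=n(w)$ and $j=j(w)$. For every $\mu\in\mathbb{Z}$,
\[
P_\mu D_w=\sum_{|x|=n}\Phi_j(x;\mu)\,D_{w\cdot x}.
\]
\end{theorem}

The weights of all paths between two given points add up to a product (Lemma~\ref{lem-kernel}).
So \eqref{eq-Phi} is a sum of products, with one summation index $\nu_{t_A}$ for each outer arc.

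The proof rests on three lemmas.
In them the parameter $j$ is fixed, and
\[
\phi(x;\mu):=(P_\mu\U^{|x|})_x.
\]

\begin{lemma}\label{lem-1}
We have
\[
\phi(\D x;\mu)=\frac{\phi(x;\mu-1)}{\{\mu-1\}}-\frac{\phi(x;\mu+1)}{\{\mu+1\}}.
\]
\end{lemma}
\begin{proof}
Let $n=|x|$. By \eqref{eq-shift} and \eqref{eq-e},
\[
P_\mu\U^{n+1}=\frac{e^+_{\mu-1}\otimes P_{\mu-1}\U^n}{\{\mu-1\}}-\frac{e^-_{\mu+1}\otimes P_{\mu+1}\U^n}{\{\mu+1\}}.
\]
In \eqref{eq-down}, only the term $i=1$ has a word beginning with $\D$.
Hence $(e^\pm_\nu\otimes u)_{\D x}=u_x$, and the formula follows.
\end{proof}

\begin{lemma}\label{lem-2}
Let $y$ be closed, and let $x$ be $\U^my$ or $\U^{m-1}\D y$, where the first $m\ge1$ letters of $x$ are free.
Let $A$ be the leftmost outer arc of $\hat x$. Then
\[
\phi(x;\mu)=\frac{g_A([\mu])}{[m]!}\,\phi(\D^my;\mu).
\]
\end{lemma}
\begin{proof}
Put $i=j(y)$, so that $m_A=m$ and $j_A=i$. Let $y_a:=\U^a\D^{m-a}y$ for $0\le a\le m$.

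Fix $a<m$, and suppose that $y_a$ arises from a word $w$ by reversing a free letter.
The $(a+1)$-th letter of $y_a$ is a $\D$ which lies on no solid arc.
By (D1), the reversed letter is among the first $a+1$.
It is not among the first $a-1$, since in $w$ it would be a $\D$ followed by $\U$.
So $w$ is $y_{a+1}$ or $y_{a-1}$.
The latter occurs exactly when the $a$-th letter of $y_{a-1}$ is free,
that is, when $\delta:=m-a-i$ is even and non-negative.
Thus \eqref{eq-Y} gives, for every vector $u$,
\[
(Yu)_{y_a}=[a+1]u_{y_{a+1}}+
\begin{cases}
[2a+i-m]u_{y_a}, & \delta<0,\\
[a]u_{y_{a-1}}, & \delta\ge0\text{ even},\\
0, & \delta>0\text{ odd}.
\end{cases}
\]
It follows that $[a]!\,u_{y_a}=(G_a(Y)u)_{y_0}$ for polynomials $G_a(z)$ with $G_0=1$.
In the three cases, $G_{a+1}$ is respectively
\[
(z-[2a+i-m])G_a,\qquad zG_a-[a]^2G_{a-1},\qquad zG_a.
\]

If $\delta\ge0$ is even and $a\ge1$, the last two rules give $G_{a+1}=(z^2-[a]^2)G_{a-1}$.
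By induction, $G_{a+1}=\prod_{s=0}^{a}(z-[2s-a])$ whenever $\delta\ge0$ is even.
For $i>0$, the first rule now gives $G_m=\prod_{s=0}^{m-1}(z-[i-m+2s])$.
For $i=0$, we get $G_{m-1}=\prod_{s=1}^{m-1}(z-[2s-m])$ and $G_m=zG_{m-1}$.
Hence $g_A=G_m$ if $x=y_m$, and $g_A=[m]G_{m-1}$ if $x=y_{m-1}$.
In both cases $[m]!\,u_x=(g_A(Y)u)_{y_0}$. Take $u=P_\mu\U^{|x|}$.
\end{proof}

For a ballot word $b$ of length $l$ with $k$ arcs, put
\[
H(b):=[l-k]!\prod_{A\in\cA(b)}[m_A]^{-1}.
\]
Note that $H(\D^k\U^{l-k})=1$.

\begin{lemma}\label{lem-3}
Let $b$ be as above, and let $y$ be a word whose first letter is free. Then
\[
\phi(by;\mu)=H(b)\,\phi(\D^k\U^{l-k}y;\mu).
\]
\end{lemma}
\begin{proof}
Let $\mathcal{H}$ be the space of vectors $u$ such that, for all such $b$ and $y$,
the ratio $u_{by}/H(b)$ depends only on $l$, $k$ and $y$.
It contains $\U^{|by|}$.
Since $P_\mu$ is a polynomial in $Y$, it suffices to show that $Y\mathcal{H}\subseteq\mathcal{H}$.

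Suppose that $by$ arises from a word $w$ by reversing a free letter.
If this letter lies in $b$, it is not the last free letter of $w$, because $by$ has a free letter to its right.
So the reversal creates an outer arc $A$ of the diagram of $b$ itself.
Then $w=b^Ay$, where $b^A$ is $b$ with the left end of $A$ changed to $\U$.
Let $r_A$ be one plus the number of free letters of $b$ to the left of $A$.
If the letter lies in $y$, then $w=by'$ with $(y')^{(i)}=y$ for some $i$.
The first letter of $y'$ is free, since a reversal creates no new free position.
By \eqref{eq-Y} and (D2),
\begin{multline*}
(Yu)_{by}=\sum_A[r_A]u_{b^Ay}+\sum_{(y')^{(i)}=y}[l-2k+i]u_{by'}\\
+\theta(j(y)>0)\,[l-2k+n(y)+j(y)]u_{by}.
\end{multline*}
Let $u\in\mathcal{H}$.
The last two terms are $H(b)$ times a quantity depending only on $l,k,y$.
The same holds for the first, because $\sum_A[r_A]H(b^A)=[k]H(b)$ by Lemma~\ref{lem-hook}.
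\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-proj}]
By Lemma~\ref{lem-insert}, $P_\mu D_w=\iota_wP_\mu\U^n$.
So we must show $\phi=\Phi_j$.
On the empty word, both are $\theta(\mu=j)$.

The three lemmas determine $\phi$ from this value.
Indeed, Lemma~\ref{lem-1} shortens a word which begins with $\D$.
Any other non-empty word consists of a ballot word $b$, a last free letter and a closed word.
It is replaced by a word of the same length beginning with $\D$,
through Lemma~\ref{lem-3} if $b$ has an arc and through Lemma~\ref{lem-2} if not.
It remains to check the three relations for $\Phi_j$.

\emph{Relation of Lemma~\ref{lem-1}.}
If $x$ is not closed, then $x$ and $\D x$ have the same closure.
If $x$ is closed, the closure of $\D x$ has in addition a pin or a dashed arc of size one at its left end,
and such an arc has $[m_A]=g_A=1$.
So the arcs contribute the same factors for $x$ and for $\D x$.
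The relation follows by separating the last step of the path.

\emph{Relation of Lemma~\ref{lem-2}.}
By the same remark, the arcs contribute the same factors for $\D^my$ as for $y$.
The closure of $x$ has $m$ further nested arcs.
Their sizes contribute $1/[m]!$, and the outermost one has $t_A=|x|$, so it contributes $g_A([\mu])$.

\emph{Relation of Lemma~\ref{lem-3}.}
In the closure of $by$, the arcs of $\hat b$ lie inside the arc which ends at the first letter of $y$.
All other arcs depend only on $l,k,y$. Hence so does $\Phi_j(by;\mu)/H(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-eigen}]
The only path of length $n$ from $j$ to $j+n$ is $\nu_t=j+t$.
Its weight is $c:=\prod_{t=0}^{n-1}\{j+t\}^{-1}$.
By \eqref{eq-diff},
\[
[j+t_A]-[j_A-m_A+2s]=[h_A+p_A+m_A-s]\{h_A+j+s\},
\]
and therefore $\Phi_j(x;j+n)=c\,\psi_j(x)$.
On the other hand, $P_{j+n}\U^n=c\,\Omega^j_n$ by \eqref{eq-shift} and \eqref{eq-e}. Thus
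\begin{equation}\label{eq-Omega}
\Omega^j_n=\sum_{|x|=n}\psi_j(x)D^j_x.
\end{equation}
Applying $\iota_w$ proves (1) when $\varepsilon=1$.
If $\varepsilon=-1$, then $j=0$.
The map $x\mapsto(-1)^{d(x)}x$ anticommutes with $Y_0$, fixes $\U^n$, and multiplies $D^0_x$ by $(-1)^{d(x)}$.
Applying it to \eqref{eq-Omega} before $\iota_w$ proves (1) in this case.

We have $|\lambda(w\cdot x)|=n(x)+j(x)$, which is less than $n+j$ unless all letters of $x$ are free.
Also $\psi_0(\U^{n-1}\D)=\psi_0(\U^n)$. Hence
\begin{equation}\label{eq-tri}
\Psi^w=\psi_j(\U^n)\big(D_w+\theta(j=0<n)\,\varepsilon D_{w^{(n)}}\big)+\cdots,
\end{equation}
where the dots stand for terms $D_{w'}$ with $|\lambda(w')|<|\lambda(w)|$.
When $j=0<n$, the words $w$ and $w^{(n)}$ have opposite signs $\varepsilon$ and the same arcs,
so they are admissible together.
The matrix of the vectors $\pi\Psi^w$ is therefore block triangular, with invertible blocks of size one or two.
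This proves (2).
\end{proof}

\subsection{Inversion formula}

\begin{cor}\label{cor-inv}
With $n=n(w)$ and $j=j(w)$,
\[
D_w=\sum_{|x|=n}\frac{\Phi_j(x;\lambda(w\cdot x))}{\psi_{j(x)}(\U^{n(x)})}\,\Psi^{w\cdot x}.
\]
\end{cor}
\begin{proof}
The vector $P_\mu D_w$ is a combination of the $\Psi^{w'}$ with $\lambda(w')=\mu$.
By \eqref{eq-tri}, each such $D_{w'}$ occurs in exactly one of these vectors, namely $\Psi^{w'}$.
Read off its coefficient from Theorem~\ref{thm-proj} and sum over $\mu$.
\end{proof}

One might hope that these coefficients factorize as $\psi_j(x)$ does. They do not.

\begin{prop}\label{prop-47}
Let $M=1$ and $x=\D\U\D\U\D\D\D\U\D$.
The coefficient of $D_x$ in $P_0\U^9$, which is also the coefficient of $\Psi^x$ in $\U^9$,
equals $-47/256$ at $q=1$.
So it is not a ratio of products of $\pm q$, $[a]$ and $\{a\}$ with $|a|<47$.
\end{prop}
\begin{proof}
The word $x$ is closed, so $\Psi^x=D_x$ and $\lambda(x)=0$.
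All its arcs have size one, and the solid ones have $g_A=z$ and $t_A=2,6,8$.
At $q=1$ we obtain $\Phi_1(x;0)=-2^{-9}\sum_\nu\nu_2\nu_6\nu_8$, over the paths of length $9$ from $1$ to $0$.
Group the paths by $\nu_6=3,1,-1,-3$.
The sums of $\nu_2$ over the first six steps are $25,20,5,-2$,
and the sums of $\nu_6\nu_8$ over the last three steps are $3,1,1,3$.
The total is $94$.
\end{proof}

\section{Sum rule}
\label{sec-sum}

\subsection{Components and involutions}
A \emph{signed partial involution} of $\{1,\ldots,n\}$ is a partition of this set into holes, fixed points and pairs,
with a sign on each fixed point and each pair.
Let $\cI^j_n$ be the set of those with at most $j$ holes.
Equivalently, these are the symmetric $n\times n$ matrices with entries $0,\pm1$,
at most one non-zero entry in each row, and at most $j$ zero rows.

Fix $\sigma\in\cI^j_n$.
An \emph{opener} is a fixed point or the smaller element of a pair, and it carries the corresponding sign.
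Let $O_t$ be the set of openers less than $t$ which are fixed or have a partner at least $t$.
Put $n_t=|O_t|$, and let $j_t$ be $j$ minus the number of holes less than $t$.
Starting from the empty word $x_0$, we define words $x_t$ with parameter $j$ and integers $a_t$ as follows.
\[
\begin{array}{l|l|l}
t & x_t & a_t\\ \hline
\text{positive opener} & \U x_{t-1} & j+t-1\\
\text{negative opener, } j_t>0 & \U x_{t-1} & -n_t-j_t\\
\text{negative opener, } j_t=0 & (\U x_{t-1})^{(n_t+1)} & -n_t\\
\text{hole} & (\U x_{t-1})^{(n_t+1)} & -n_t\\
\text{partner of the $i$-th largest element of } O_t & (\U x_{t-1})^{(i)} & 1-i
\end{array}
\]
By induction $n(x_{t-1})=n_t$ and $j(x_{t-1})=j_t$, so the rules make sense.
We call $x_n$ the \emph{shape} of $\sigma$ and put $a(\sigma):=a_1+\cdots+a_n$.
The numbers of free letters, arcs and pins of the shape are the numbers of fixed points, pairs and holes of $\sigma$.

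\begin{theorem}\label{thm-comb}
For every word $x$ of length $n$,
\[
\psi_j(x)=\sum_{\sigma}q^{a(\sigma)},
\]
where $\sigma$ runs over the elements of $\cI^j_n$ of shape $x$.
In particular, $\psi_j(x)\in\mathbb{N}[q,q^{-1}]$.
\end{theorem}
\begin{proof}
We have $\Omega^j_t=(\D+q^{j+t-1}\U)\otimes\Omega^j_{t-1}$.
By Lemma~\ref{lem-action}, the terms of $(\D+q^{j+t-1}\U)\otimes D_{x_{t-1}}$ are the $q^{a_t}D_{x_t}$,
one for each choice in the table, a hole being allowed only when $j_t>0$.
A sequence of $n$ choices is the same as an element of $\cI^j_n$,
whose fixed points are the openers that never receive a partner.
Now compare with \eqref{eq-Omega}.
\end{proof}

By Theorem~\ref{thm-eigen}, this describes every component of every $\pi\Psi^w$ up to its explicit sign.
For example, the sum of the components of $\pi\Psi^{\U^N}$ at $q=1$
is the number of elements of $\cI^M_N$ of admissible shape.
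As in~\cite{Shi2}, we denote this number by $s_{m,L}$ when $M=1$ and $\bm=(m,\ldots,m)$ has length $L$.

\subsection{The case $m=1$}
Put $v=q^{1/2}$. A subscript $v$ means that $q$ is replaced by $v$.

\begin{theorem}\label{thm-qsum}
Let $N=f+2k+p$ with $f,k\ge0$ and $0\le p\le M$.
The sum of $\psi_M(x)$ over the words $x$ with $f$ free letters, $k$ arcs and $p$ pins is
\[
\frac{[N]_v!}{[f]_v!\,[k]_v!\,[p]_v!}\cdot
\frac{\prod_{i=1}^{p}\{f+k+i\}_v}{\prod_{i=1}^{k+p}\{i\}_v}\cdot
\prod_{i=0}^{f+k-1}\{M+i\}.
\]
\end{theorem}
\begin{proof}
Call the sum $S(f,k,p)$, and let it be zero if an argument is negative.
In Theorem~\ref{thm-comb}, the element $N$ is an opener, a hole or the larger element of a pair.
The corresponding sums of $q^{a_N}$ are
\[
q^{M+N-1}+q^{1-f-M+p}=q^{k+p}\{M+f+k-1\},\qquad q^{-f},\qquad \sum_{i=1}^{f+1}q^{1-i}=v^{-f}[f+1]_v.
\]
Hence, for $N>0$,
\begin{multline*}
S(f,k,p)=q^{k+p}\{M+f+k-1\}S(f-1,k,p)\\
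+q^{-f}S(f,k,p-1)+v^{-f}[f+1]_vS(f+1,k-1,p).
\end{multline*}
Substitute the stated formula and divide by its value at $(f,k,p)$.
After multiplication by $[N]_v\{f+k+p\}_v$, the recurrence becomes Lemma~\ref{lem-three}.
Both sides of the theorem are $1$ when $N=0$.
\end{proof}

\begin{cor}\label{cor-bishop}
At $q=1$,
\[
\sum_{N\ge0}\frac{z^N}{N!}\sum_{|x|=N}\psi_M(x)=e^{2z+z^2}\sum_{p=0}^{M}\frac{z^p}{p!}.
\]
In particular, Conjecture 6.31 of~\cite{Shi2} holds: $s_{1,L}=c_{L+1}$ for all $L\ge1$, where
$c_1=1$, $c_2=3$ and $c_n=2c_{n-1}+(2n-2)c_{n-2}$.
\end{cor}
\begin{proof}
At $q=1$ we have $S(f,k,p)=2^fN!/(f!\,k!\,p!)$, which gives the generating function.
Write $B(z)=e^{2z+z^2}=\sum b_nz^n/n!$. Then $B'=2(1+z)B$.
So $s_{1,L}=b_{L+1}/2$, and $b_n=2b_{n-1}+(2n-2)b_{n-2}$ with $b_1=2$ and $b_2=6$.
\end{proof}

The number $c_{L+1}$ counts the permutation matrices of size $2L+2$ which are symmetric in both diagonals,
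up to a quarter turn.
These arrangements arise in Robinson's enumeration of bishops~\cite{Rob76}; see A000902 in~\cite{OEIS}.
They are the signed involutions of $\{0,1,\ldots,L\}$ up to a global change of sign.
Normalize the sign at $0$ to be positive, delete $0$, and make its partner a hole if it has one.
This is a bijection onto $\cI^1_L$.
Thus Theorem~\ref{thm-comb} distributes the arrangements among the components of $\Psi$, as asked in~\cite{Shi2}.
For $M\ge N$, the sum is the coefficient of $z^N/N!$ in $e^{3z+z^2}$.
This is the sequence A083886, as conjectured in~\cite{Shi3} for $M=\infty$.

\subsection{The case $m=2$}
The next row of the table of sums in~\cite{Shi2} is $s_{2,L}=8,92,1408,\ldots$. It behaves differently.

\begin{theorem}\label{thm-two}
We have
\[
\limsup_{L\to\infty}\Big(\frac{s_{2,L}}{L!}\Big)^{1/L}=\frac{2}{e-2}.
\]
The sequence $(s_{2,L})$ satisfies no non-trivial linear recurrence whose coefficients are polynomials in $L$.
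\end{theorem}
\begin{proof}
Set $q=1$ and $M=1$.
Call a word \emph{good} if no factor $\D\U$ begins at an odd position, counted from the left.
Then $s_{2,L}$ is the sum of $\psi_1(x)$ over the good words of length $2L$.

\emph{Step 1: reduction to ballot words.}
Given $x$ of length $2L$, change to $\U$ the right end of each dashed arc and the free $\D$, if any.
Then append $\U$ on the right.
The result is a ballot word $b$.
Its closure has the arcs of $\hat x$, all made solid, and one more arc $A_0$ ending at the last letter.
The arc $A_0$ starts at the pin, or encloses $\hat x$ if there is no pin.
Conversely, the words $x$ which give $b$ are obtained by declaring each outer arc of $\hat b$ other than $A_0$
to be solid or dashed.
A factor $\D\U$ of $b$ which is not present in $x$ has an even number of letters to its right,
so it begins at an even position.
Hence $x$ is good if and only if $b$ is good.

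In \eqref{eq-psi}, the bracket attached to an outer arc with $p_A=0$ is $\prod_{s=1}^{m_A}2(h_A+s)$.
For $p_A=1$, the solid and dashed brackets add up to $\prod_{s=1}^{m_A}2(h_A+1+s)$.
If $\hat b$ has $\kappa$ arcs, the product of all these numbers is $2^{\kappa-1}\kappa!/m_{A_0}$. Therefore
\begin{equation}\label{eq-s2}
s_{2,L}=\sum_b2^{\kappa-1}\kappa!\prod_{A\in\cA(b)}m_A^{-1},
\end{equation}
where $b$ runs over the good ballot words of length $2L+1$.

\emph{Step 2: Dyck words.}
A Dyck word is a ballot word without free letters.
If it has $k$ arcs, give it the weight $z^k\prod_Am_A^{-1}$.
Let $\alpha(z)=\sum\alpha_kz^k$ and $\beta(z)$ be the generating functions of the Dyck words in which
no factor $\D\U$ begins at an odd, respectively even, position.
Both converge near $0$.
Outer arcs begin at odd positions, so decomposing into outer arcs gives
\[
\frac1\alpha=1-\int_0^z(\beta-1),\qquad \frac1\beta=1-\xi,\qquad\text{where } \xi:=\int_0^z\alpha.
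\]
Taking $\xi$ as the variable, we find $\frac{d}{d\xi}\log(1/\alpha)=-\xi/(1-\xi)$. Hence
\[
\frac{dz}{d\xi}=\frac1\alpha=(1-\xi)e^{\xi},\qquad z=(2-\xi)e^\xi-2.
\]
As $\xi$ runs through $[0,1)$, the variable $z$ increases through $[0,e-2)$.
So $\alpha$ and $\beta$ continue analytically along this interval and tend to infinity at its end.
Their coefficients are non-negative.
By Pringsheim's theorem, both have radius of convergence $e-2$.

\emph{Step 3: bounds.}
The words $b=d\,\U$ with $d$ a good Dyck word contribute $2^LL!\,\alpha_L$ to \eqref{eq-s2}.
This proves that the upper limit is at least $2/(e-2)$.

Conversely, a word $b$ in \eqref{eq-s2} with $f$ free letters is $d_0\U d_1\cdots\U d_f$,
where each $d_i$ is counted by $\alpha$ or by $\beta$.
The $d_i$ have at most $L$ arcs in total.
The other $f$ arcs of $\hat b$ are nested, so the product of their sizes is at least $f!$.
Also $\kappa=L+(f+1)/2\le2L+1$, so $2^{\kappa-1}\kappa!\le2^LL!\,(4L+2)^{(f+1)/2}$.
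Fix $0<z<e-2$, and put $R=(\alpha(z)+\beta(z))\sqrt{4L+2}$. Since $z<1$, we obtain
\[
s_{2,L}\le L!\,(2/z)^L\sum_{f\ge0}\frac{R^{f+1}}{f!}=L!\,(2/z)^LRe^{R}.
\]
As $R=O(\sqrt L)$, letting $z\to e-2$ proves the first claim.

\emph{Step 4: recurrences.}
Suppose that a recurrence exists.
Since the $s_{2,L}$ are integers, there is one with coefficients in $\mathbb{Q}[L]$.
Then $\sum s_{2,L}z^L/L!$ satisfies a non-trivial linear differential equation with coefficients in $\mathbb{Q}[z]$
\cite[Section 6.4]{Sta99}.
Its singularities on the circle of convergence are zeros of the leading coefficient, so they are algebraic.
But $(e-2)/2$ is such a singularity by Pringsheim's theorem, and $e$ is transcendental.
\end{proof}

\appendix
\section{}
\label{sec-app}

\begin{lemma}\label{lem-hook}
Let $b$ be a ballot word with $k$ arcs. In the notation of the proof of Lemma~\ref{lem-3},
\[
\sum_A[r_A]H(b^A)=[k]H(b),
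\]
where $A$ runs over the outer arcs of the diagram of $b$.
\end{lemma}
\begin{proof}
Number the letters $\U$ of $b$ from the left.
The arc of $\hat b$ which ends at a free letter with number $c$ has size $c$.
Hence $H(b)=\prod_B[c_B]/[m_B]$, where $B$ runs over the arcs of $b$ and $c_B$ is the number of its right end.

Let $k_A$ be the number of arcs to the left of an outer arc $A$.
The arc $A$ and the arcs inside it have the numbers $r_A+k_A,\ldots,r_A+k_A+m_A-1$, with $A$ last.
Passing to $b^A$ removes $A$ and raises by one the numbers of the arcs inside $A$ or to its right. Thus
\[
\frac{H(b^A)}{H(b)}=\frac{[m_A]}{[r_A+k_A]}\prod_{B}\frac{[r_B+k_B+m_B]}{[r_B+k_B]},
\]
where $B$ now runs over the outer arcs to the right of $A$.
The claim follows by induction on the number of outer arcs, adding them on the right, from
\[
[r][m]+[k'][r+k'+m]=[k'+m][r+k'].\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-kernel}
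Let $0\le s\le t$ and $\mu=j+t-2s$. The sum of the weights of the paths of length $t$ from $j$ to $\mu$ is
\[
(-1)^s\frac{[t]!}{[s]!\,[t-s]!}\cdot\frac{\{\mu\}}{\prod_{i=0}^{t}\{j-s+i\}}.
\]
\end{lemma}
\begin{proof}
This is clear for $t=0$.
Separating the last step reduces the induction on $t$ to the identity
$[t-s]\{\mu+s\}+[s]\{\mu-t+s\}=[t]\{\mu\}$,
which follows from $[a]\{b\}=[a+b]+[a-b]$.
\end{proof}

\begin{lemma}\label{lem-three}
With all quantum numbers taken in the variable $v$,
\begin{multline*}
[f+2k+p]\{f+k+p\}=v^{2k+2p}[f]\{f+k\}+v^{-2f}[p]\{k+p\}\\
+v^{-f}[k]\{k+p\}\{f+k+p\}.
\end{multline*}
\end{lemma}
\begin{proof}
Put $a=v^f$, $b=v^k$ and $c=v^p$.
After multiplication by $v-v^{-1}$, the three terms on the right are
\begin{gather*}
a^2b^3c^2+bc^2-b^3c^2-a^{-2}bc^2,\qquad a^{-2}(bc^2+b^{-1}-b-b^{-1}c^{-2}),\\
b^3c^2-bc^2+(1+a^{-2})(b-b^{-1})+a^{-2}c^{-2}(b^{-1}-b^{-3}).
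\end{gather*}
Their sum is $a^2b^3c^2+b-b^{-1}-a^{-2}b^{-3}c^{-2}$, which is $v-v^{-1}$ times the left side.
\end{proof}

\end{document}
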